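\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\bbq}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[A quantitative form of Larsen's conjecture]
{A quantitative form of Larsen's conjecture for all elliptic curves over $\bbq$}
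\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\bbq$ be an elliptic curve of any analytic rank, and let $G$ be a topologically finitely generated subgroup of $\Gal(\Qbar/\bbq)$. We show that $\Qbar^G$ contains number fields $L$ of arbitrarily large degree with $\rank E(L)\geq(\frac12-\varepsilon)[L:\bbq]$. We also show that the largest rank of $E$ over a subfield of $\Qbar^G$ of discriminant at most $X$ is $\gg\log X/\log\log X$. This is optimal up to the factor $\log\log X$, and it is optimal up to a constant under the generalized Riemann hypothesis and the Birch and Swinnerton-Dyer conjecture. The results extend to the abelian varieties attached to non-CM newforms of weight $2$ on $\Gamma_0(N)$.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over a number field $K$ has finite rank over each finite extension of $K$, but infinite rank over $\overline K$. It is natural to ask which subfields of $\overline K$ already carry infinitely many independent points, and how fast the rank grows inside them. Frey and Jarden \cite{FJ74} showed that the fixed field of finitely many randomly chosen elements of $G_K:=\Gal(\overline K/K)$ almost surely gives infinite rank. Larsen predicted that there are no exceptional choices.

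\begin{conjecture}\label{conj:Larsen}{\normalfont(\cite{La03})}
For an elliptic curve $E$ over a number field $K$ and a topologically finitely generated subgroup $G\subseteq G_K$, the group $E(\overline K^G)$ has infinite rank.
\end{conjecture}

Im and Larsen settled the case of procyclic $G$ in \cite{IL08} and introduced Ramsey theory into the problem in \cite{IL13}. Heegner points were first applied to it by Im \cite{Im07}, and T.~and V.~Dokchitser \cite{DD09} derived the case $K=\bbq$ from the parity conjecture. Choi and Im \cite[Theorem~1.1]{CI25} used Heegner points to prove it for elliptic curves over $\bbq$ of analytic rank at most $1$. Afterwards, Im and Larsen \cite{IL25} proved Conjecture~\ref{conj:Larsen} in general, using the Hales--Jewett theorem.

These theorems are qualitative. For trivial $G$ one knows much more: by the work of Cornut \cite{Co02} and Vatsal \cite{Va03}, the rank of $E/\bbq$ grows like half the degree in suitable anticyclotomic $\bbz_p$-extensions. Such an extension is of no help for general $G$, because one automorphism can generate its Galois group. We prove that the same growth nevertheless occurs in every $\Qbar^G$.

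We write $d_L$ for the discriminant of a number field $L$. A profinite group is \emph{small} if it has finitely many open subgroups of each index. Every topologically finitely generated profinite group is small.

\begin{theorem}\label{main_theorem}
Let $E/\bbq$ be any elliptic curve, let $G$ be a small closed subgroup of $G_\bbq$, and let $\varepsilon>0$. There is a constant $C=C(E,G,\varepsilon)$ such that for every $x\geq2$, some number field $L\subseteq\Qbar^G$ with $x\leq[L:\bbq]\leq Cx$ satisfies
\[
\rank E(L)\geq\Big(\frac12-\varepsilon\Big)[L:\bbq]
\quad\text{and}\quad
\log|d_L|\leq C\,[L:\bbq]\log[L:\bbq].
\]
\end{theorem}

The bound on the discriminant leads to a growth rate which is essentially the best possible. Put
\[
R_{E,G}(X)=\max\{\rank E(L):\ L\subseteq\Qbar^G\text{ a number field},\ |d_L|\leq X\}.
\]

\begin{theorem}\label{sharp_theorem}
Let $E$ and $G$ be as in Theorem~\ref{main_theorem}. The following hold as $X\to\infty$, with implied constants depending on $E$ and $G$.
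\begin{enumerate}[\normalfont (a)]
\item Unconditionally,
\[\frac{\log X}{\log\log X}\ll R_{E,G}(X)\ll\log X.\]
\item Assume, for all number fields $L$, that $L(E/L,s)$ has the expected analytic continuation and functional equation, that $\zeta_L(s)$ and $L(E/L,s)$ satisfy the Riemann hypothesis, and that $\rank E(L)\leq\mathrm{ord}_{s=1}L(E/L,s)$. Then
\[R_{E,G}(X)\asymp\frac{\log X}{\log\log X}.\]
\end{enumerate}
\end{theorem}

Larsen also posed his conjecture for abelian varieties, and our argument is not limited to dimension one.

\begin{theorem}\label{modular_theorem}
Let $A/\bbq$ be the abelian variety attached to a newform of weight $2$ on $\Gamma_0(N)$ without complex multiplication. Then Theorems~\ref{main_theorem} and~\ref{sharp_theorem} hold for $A$, with $(\frac12-\varepsilon)\dim A$ in place of $\frac12-\varepsilon$.
\end{theorem}

\begin{rmk}\
\begin{enumerate}[\normalfont (a)]
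\item Under the assumptions of Theorem~\ref{sharp_theorem}(b), passing from $\Qbar$ to $\Qbar^G$ lowers the maximal rank by at most a constant factor.
\item The deepest input is Kolyvagin's non-vanishing conjecture. We use the cases proved by Burungale, Castella, Grossi and Skinner \cite{BCGS} for elliptic curves, and by Sweeting \cite{Sw20} for Theorem~\ref{modular_theorem}. They are stated in Theorem~\ref{kolyvagin_conjecture}.
\item We do not prove Larsen's conjecture for arbitrary abelian varieties, and we do not obtain these growth rates for elliptic curves over general number fields. We also do not claim that the constant $\frac12$ is optimal.
\end{enumerate}
\end{rmk}

The proof has two steps. When the analytic rank exceeds $1$, the basic Heegner point used in \cite{CI25} is torsion, so the first step is to replace it. We show that the conductor of a non-zero Kolyvagin class can be made to contain one finite set of primes and to avoid another. This adapts the exchange of primes due to Kolyvagin \cite{Ko91}; see also \cite{Mc91} and \cite[\S8]{Zh14}. Reading Kolyvagin's derivative as a Taylor coefficient, as Darmon does in \cite{Da92}, we then find a ring class character which is trivial on the relevant part of $G$ and has a non-zero Heegner point.

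In the second step we enlarge the conductor by primes whose Euler factors are units modulo a prime $q$. Primes of this kind are used in \cite{CI25}, and by Kriz and Nordentoft \cite{KN23} to propagate the non-vanishing of twisted $L$-values. We show that the resulting Heegner point generates a free module over a large group ring, and we control the discriminant by a theorem of Linnik type.

Section~\ref{preliminary_lemmas} collects the facts we need. The two kinds of primes are constructed in Section~\ref{construction_primes}. Theorem~\ref{main_theorem} is proved in Section~\ref{proof} and Theorem~\ref{sharp_theorem} in Section~\ref{proof_sharp}. Both proofs are written so as to include Theorem~\ref{modular_theorem}.

\section{Preliminary lemmas}\label{preliminary_lemmas}

Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$ with Fourier coefficients $a_n$. Let $\cO$ be the ring of integers of its totally real coefficient field, and let $g=[\cO:\bbz]$. We assume throughout that $g=1$ or that $f$ has no complex multiplication. By modularity, this covers all elliptic curves over $\bbq$.

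Ranks are isogeny invariants, so we may assume that the $g$-dimensional abelian variety $A$ attached to $f$ has $\mathrm{End}_\bbq(A)=\cO$. Fix a surjection $\varphi:J_0(N)\to A$ under which $T_\ell$ acts as $a_\ell$, and embed $X_0(N)$ in $J_0(N)$ using the cusp $\infty$.

Fix an imaginary quadratic field $K$ in which all primes dividing $2N$ split. Then $d_K$ is odd, $\cO_K^\times=\{\pm1\}$, and there is an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\cong\bbz/N\bbz$. Let $h_K$ be the class number. For a square-free integer $c$ prime to $Nd_K$, let $H_c$ be the ring class field of the order $\cO_c=\bbz+c\cO_K$. The Heegner point $P_c\in A(H_c)$ is the image under $\varphi$ of the point $\bbc/\cO_c\to\bbc/(\mathfrak N\cap\cO_c)^{-1}$ of $X_0(N)$.

\begin{lemma}{\normalfont(\cite[\S\S7--9]{Co22})}\label{ring_class}
The extension $H_c/K$ is abelian, of conductor dividing $c\cO_K$. The field $H_c$ is Galois over $\bbq$, and every element of $\Gal(H_c/\bbq)$ not fixing $K$ acts on $\Gal(H_c/K)$ by inversion. Moreover,
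\[\Gal(H_c/H_1)=\prod_{\ell\mid c}\Delta_\ell,\qquad \Delta_\ell=\Gal(H_c/H_{c/\ell})\cong\Gal(H_\ell/H_1),\]
where $\Delta_\ell$ is cyclic of order $\ell+1$ if $\ell$ is inert in $K$, and of order $\ell-1$ if $\ell$ splits.
\end{lemma}

We fix a generator $\sigma_\ell$ of each $\Delta_\ell$.

\begin{lemma}{\normalfont(\cite[Proposition~3.10]{Da04})}\label{norm_relation}
For a prime $\ell\nmid cNd_K$, we have
\[
\Tr_{H_{c\ell}/H_c}P_{c\ell}=
\begin{cases}
a_\ell P_c&\text{if $\ell$ is inert in $K$},\\
(a_\ell-\mathrm{Frob}_\lambda-\mathrm{Frob}_{\bar\lambda})P_c&\text{if }\ell\cO_K=\lambda\bar\lambda.
\end{cases}
\]
\end{lemma}

\begin{lemma}\label{galois_image}
Let $p$ be a sufficiently large prime. For every $c$ as above with $p\nmid c$, the image of $G_{H_c}$ in $\Aut(T_pA)$ contains $-1$ and acts absolutely irreducibly on $A[\fp]$ for each prime $\fp\mid p$ of $\cO$.
\end{lemma}
\begin{proof}
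Take $p\nmid d_K$. The field $H_c$ is unramified outside $cd_K$, and $\bbq(A[p^\infty])$ is unramified outside $Np$. Their intersection is therefore $\bbq$, so $G_{H_c}$ and $G_\bbq$ have the same image. For large $p$, this image contains a conjugate of $\mathrm{SL}_2(\bbz_p)$ if $f$ has no complex multiplication \cite[Theorem~3.1]{Ri85}. It is the normalizer of a Cartan subgroup if $A$ is an elliptic curve with complex multiplication \cite[\S4.5]{Se72}.
\end{proof}

The next elementary lemma is the source of linear growth.

\begin{lemma}\label{freeness}
Let $M/F$ be a Galois extension of number fields whose group $\Gamma$ is a $q$-group, and suppose that $A(F)[q]=0$. Let $z_1,\ldots,z_t\in A(M)$ be points whose traces to $F$ are linearly independent in $A(F)/qA(F)$. Then the points $\gamma z_i$, for $\gamma\in\Gamma$ and $1\leq i\leq t$, are linearly independent over $\bbz$.
\end{lemma}
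\begin{proof}
Every non-zero $\bbf_q[\Gamma]$-module has a non-zero fixed vector. Hence $A(M)[q]=0$, and consequently $A(F)/qA(F)$ injects into $A(M)/qA(M)$. Consider the map
\[\bbf_q[\Gamma]^t\to A(M)/qA(M),\qquad(\theta_i)\mapsto\sum_i\theta_iz_i.\]
A fixed vector of the source has the form $(c_i\sum_\gamma\gamma)_i$ with $c_i\in\bbf_q$, and its image is $\sum_ic_i\Tr_{M/F}z_i$. So the kernel has no non-zero fixed vector, and the map is injective. Since $A(M)[q]=0$, a non-trivial integral relation could be divided by $q$ until it became non-zero modulo $q$. Thus there is no such relation.
\end{proof}

We now turn to Kolyvagin's classes.

\begin{lemma}\label{ordinary}
There are infinitely many primes $p$ which split in $K$ and have a prime factor $\fp$ in $\cO$ with $a_p\notin\fp$.
\end{lemma}
\begin{proof}
Infinitely many primes $p$ split in $K$ and have $a_p\neq0$. Indeed, if $f$ has no complex multiplication, then the primes with $a_p=0$ have density zero \cite{Se81}. Otherwise $A$ is an elliptic curve, and we take good primes which split both in $K$ and in its CM field. Let such a $p\geq5$ be unramified in $\cO$. The norm of $a_p$ has absolute value at most $(2\sqrt p)^g<p^g$, so $a_p\notin p\cO=\bigcap_{\fp\mid p}\fp$.
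\end{proof}

Fix $p$ and $\fp$ as in Lemma~\ref{ordinary}, with $p\geq5$ large enough for Lemma~\ref{galois_image}. Discarding finitely many primes, we assume that $\varphi$ generates the rank one $\cO\otimes\bbz_p$-module $\Hom_\bbq(J_0(N),A)\otimes\bbz_p$. We also assume that $p$ is prime to $Nh_K$, to the discriminant of $\cO$, to the orders of the component groups of $A$, and to the degree of a fixed polarization. In particular, $p$ is a uniformizer of $\cO_\fp$, and the Weil pairing makes each $A[\fp^i]$ self-dual.

For $m\geq1$, put $W=A[\fp^m]$. Let $\Lambda_m$ be the set of primes $\ell\nmid Np$ which are inert in $K$ and satisfy
\[\ell+1\equiv a_\ell\equiv0\pmod{\fp^m}.\]
This set is infinite, as it contains almost all primes whose Frobenius in $K(W)/\bbq$ is a complex conjugation. Let $\cN_m$ be the set of square-free products of primes in $\Lambda_m$, and let $\nu(n)$ be the number of prime factors of $n$. Fix a complex conjugation $\tau$. Its eigenspaces are indicated by superscripts $\pm$.

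We recall the local theory; see \cite[\S\S7--8]{Gr91} and \cite[\S1.1]{Ho04a}. For $\ell\in\Lambda_m$, the absolute Galois group of the completion $K_\ell$ acts trivially on $W$, and
\[H^1(K_\ell,W)=H^1_f(K_\ell,W)\oplus H^1_\tr(K_\ell,W).\]
The first summand consists of the unramified homomorphisms and equals the local Kummer image. The second consists of the \emph{transverse} homomorphisms, namely those which become trivial over the completion of $H_\ell$. The four eigenspaces $H_f^{1,\pm}$ and $H_\tr^{1,\pm}$ are free of rank one over $\cO/\fp^m$. The local Tate pairing is $\tau$-invariant, and each of the two summands is its own annihilator. Hence $H_f^{1,\delta}$ and $H_\tr^{1,\delta}$ are perfectly paired for each sign $\delta$. At every place of $K$, the local Kummer image is its own annihilator.

For $n\in\cN_m$, let $S\subseteq\Gal(H_n/K)$ be a set of representatives for $\Gal(H_1/K)$, and put
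\[Q_n=\sum_{s\in S}s\prod_{\ell\mid n}\Big(\sum_{i=1}^{\ell}i\sigma_\ell^i\Big)P_n.\]
The class of $Q_n$ in $A(H_n)/\fp^mA(H_n)$ is $\Gal(H_n/K)$-invariant and independent of $S$. By Lemma~\ref{galois_image} we have $A(H_n)[\fp]=0$, so its Kummer image descends to a unique class $\kappa_n\in H^1(K,W)$. Thus $\kappa_n\neq0$ if and only if $Q_n\notin\fp^mA(H_n)$.

The following properties go back to Kolyvagin. See \cite[\S\S5--6]{Gr91}, \cite[\S4]{Mc91}, \cite[\S1.7]{Ho04a} and \cite[\S1.1]{BCGS} for elliptic curves, and \cite{Ho04b}, \cite{Zh14} for general $\cO$.

\begin{lemma}\label{kolyvagin_relations}
Let $n\in\cN_m$.
\begin{enumerate}[\normalfont (a)]
\item The class $\kappa_n$ is transverse at the primes dividing $n$, and lies in the local Kummer image at all other places.
\item We have $\tau\kappa_n=\delta_0(-1)^{\nu(n)}\kappa_n$ for a sign $\delta_0$ independent of $n$.
\item If $\ell\in\Lambda_m$ and $\ell\nmid n$, then $\loc_\ell\kappa_{n\ell}\neq0$ if and only if $\loc_\ell\kappa_n\neq0$.
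\end{enumerate}
\end{lemma}

\begin{theorem}[Kolyvagin's conjecture]\label{kolyvagin_conjecture}
For $f$, $K$ and $\fp$ as above, there exist $m\geq1$ and $n\in\cN_m$ with $\kappa_n\neq0$.
\end{theorem}

For $g=1$ this is \cite[Theorem~A]{BCGS}. Its hypotheses are that the primes dividing $Np$ split in $K$, that $d_K\neq-3$ is odd, that $p>3$ is good and ordinary, and that $A[p]$ is irreducible with $A(K)[p]=0$. For $f$ without complex multiplication it is \cite[Theorem~A]{Sw20}. That theorem applies when the primes dividing $Np$ split in $K$, $p\nmid6N$, $a_p\notin\fp$, the module $A[\fp]$ is absolutely irreducible, and some element of $G_K$ acts on it as a non-trivial scalar. Our choices satisfy all of these conditions.

\section{Construction of the auxiliary primes for Theorem~\ref{main_theorem}}\label{construction_primes}

Fix $m$ as in Theorem~\ref{kolyvagin_conjecture}. Let $G$ be a small closed subgroup of $G_\bbq$, and put $G_0=G\cap G_K$. Being open in $G$, the group $G_0$ is small.

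Theorem~\ref{kolyvagin_conjecture} gives no control over the primes dividing $n$. The next three lemmas provide it.

\begin{lemma}\label{chebotarev}
Let $c_1,c_2\in H^1(K,W)$ be non-zero eigenvectors of $\tau$. Then infinitely many $\ell\in\Lambda_m$ satisfy $\loc_\ell c_1\neq0$ and $\loc_\ell c_2\neq0$.
\end{lemma}
\begin{proof}
Write $\tau c_i=\delta_ic_i$, and let $F=K(W)$. The group $\Gal(F/K)$ contains the scalar $-1$, so $H^1(\Gal(F/K),W)=0$. Hence $c_i$ restricts to a non-zero $G_K$-equivariant homomorphism $G_F\to W$. By irreducibility, the $\cO$-span of its image contains $A[\fp]$, on which $1+\delta_i\tau$ is non-zero. Therefore
\[G_F\to W,\qquad h\mapsto c_i((\tau h)^2)=(1+\delta_i\tau)c_i(h)\]
is a non-zero homomorphism. No group is the union of two proper subgroups, so some $h$ has non-zero image for both $i=1$ and $i=2$.

Let $F'$ be the extension of $F$ cut out by $c_1$ and $c_2$. It is finite and Galois over $\bbq$. By the Chebotarev density theorem, infinitely many primes $\ell\nmid Np$ are unramified in $F'$ with Frobenius conjugate to $\tau h$. They lie in $\Lambda_m$, because $\tau h$ acts on $F$ as $\tau$. A Frobenius element of $K$ at such a prime is $(\tau h)^2$, so both localizations are non-zero.
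\end{proof}

\begin{lemma}\label{auxiliary_class}
Let $n\in\cN_m$, let $\ell\in\Lambda_m$ (possibly dividing $n$), and let $\delta$ be a sign. There is a class $c\in H^1(K,W)^\delta$ with $p^{m-1}c\neq0$ which satisfies the local conditions of Lemma~\ref{kolyvagin_relations}{\normalfont(a)} at every place other than $\ell$.
\end{lemma}
\begin{proof}
For $0\leq i\leq m$, let $B_i\subseteq H^1(K,A[\fp^i])^\delta$ be defined by these local conditions away from $\ell$, and let $B_i'\subseteq B_i$ be the kernel of $\loc_\ell$. The conditions are self-dual. By Poitou--Tate duality, $\loc_\ell B_i$ is therefore its own annihilator in $H^1(K_\ell,A[\fp^i])^\delta$, which has length $2i$ over $\cO_\fp$. Hence
\begin{equation}\label{length}
\mathrm{length}\,B_i=i+\mathrm{length}\,B_i'.
\end{equation}

Since $A(K)[\fp]=0$, the inclusion $A[\fp^i]\subseteq W$ induces an isomorphism $H^1(K,A[\fp^i])\cong H^1(K,W)[\fp^i]$. It identifies $B_i$ with $B_m[\fp^i]$ and $B_i'$ with $B_m'[\fp^i]$. Indeed, the Kummer condition at $v$ means vanishing in $H^1(K_v,A)$, which does not depend on $i$, and at the primes of $\Lambda_m$ the local classes are homomorphisms. Now \eqref{length} for $i=m-1$ and $i=m$ shows that $B_m\neq B_m[\fp^{m-1}]$.
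\end{proof}

\begin{lemma}\label{exchange}
Let $U$ and $U'$ be disjoint finite subsets of $\Lambda_m$. There is an $n\in\cN_m$ with $\kappa_n\neq0$ which is divisible by every prime in $U$ and by no prime in $U'$.
\end{lemma}
\begin{proof}
Suppose that $\kappa_n\neq0$, and let $\ell\in U\cup U'$. Put $n'=n\ell$ if $\ell\nmid n$, and $n'=n/\ell$ if $\ell\mid n$. We claim that $\kappa_{n'\ell'}\neq0$ for some $\ell'\in\Lambda_m\setminus(U\cup U')$ not dividing $n$. The lemma follows by starting from Theorem~\ref{kolyvagin_conjecture} and applying the claim once to each prime that has to be inserted or removed.

Let $\delta$ be the sign opposite to that of $\kappa_n$, and take $c$ from Lemma~\ref{auxiliary_class}. By Lemma~\ref{chebotarev}, there is an $\ell'\in\Lambda_m\setminus(U\cup U')$, not dividing $n$, such that
\[\loc_{\ell'}\kappa_n\neq0\quad\text{and}\quad\loc_{\ell'}(p^{m-1}c)\neq0.\]
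Then $\loc_{\ell'}c$ generates $H^1_f(K_{\ell'},W)^\delta$ over $\cO$. By Lemma~\ref{kolyvagin_relations}, $\loc_{\ell'}\kappa_{n\ell'}$ is a non-zero element of $H^1_\tr(K_{\ell'},W)^\delta$. After multiplying $c$ by an element of $\cO$, we may thus assume that the local Tate pairing $\langle c,\kappa_{n\ell'}\rangle_{\ell'}$ is non-zero.

At each place other than $\ell$ and $\ell'$, the two classes lie in the same isotropic subgroup. Global reciprocity gives
\[\langle c,\kappa_{n\ell'}\rangle_\ell=-\langle c,\kappa_{n\ell'}\rangle_{\ell'}\neq0.\]
So $\loc_\ell\kappa_{n\ell'}\neq0$, and Lemma~\ref{kolyvagin_relations}(c) yields $\loc_\ell\kappa_{n'\ell'}\neq0$.
\end{proof}

We can now replace the hypothesis on the analytic rank.

\begin{proposition}\label{seed}
There exist $n\in\cN_m$ and a non-trivial character $\chi:\Gal(H_n/K)\to\Qbar_p^\times$ of $p$-power order such that $\chi$ is trivial on $G_0$ and
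\[\sum_{\gamma\in\Gal(H_n/K)}\chi(\gamma)\,\gamma P_n\neq0\quad\text{in }A(H_n)\otimes_\bbz\Qbar_p.\]
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $n$.} Let $\ell\in\Lambda_m$. Since $p\nmid h_K$, there is a unique homomorphism $u_\ell:\Gal(H_\ell/K)\to\bbz/p^m\bbz$ with $u_\ell(\sigma_\ell)=1$. As $G_0$ is small, the restrictions $u_\ell|_{G_0}$ divide $\Lambda_m$ into finitely many classes. Let $U'$ be the union of the finite classes, let $U$ consist of two primes from each infinite class, and take $n$ from Lemma~\ref{exchange}.

Any class which contains a prime factor of $n$ then contains at least two. Hence there are positive integers $e_\ell$ prime to $p$, for $\ell\mid n$, whose sum over each class is divisible by $p^m$. For example, use pairs of residues $(1,-1)$, together with one triple $(1,1,-2)$ when the number of primes is odd. The homomorphism
\[u=\sum_{\ell\mid n}e_\ell u_\ell:\Gal(H_n/K)\to\bbz/p^m\bbz\]
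vanishes on $G_0$ and satisfies $u(\sigma_\ell)=e_\ell$. We choose the representatives $S$ of order prime to $p$, so that $u(S)=0$.

\emph{Step 2: a generating polynomial.} The $\bbz_p$-module $V=A(H_n)\otimes_\cO\cO_\fp$ is free of finite rank, and $Q_n\notin p^mV$. Choose a $\bbz_p$-linear map $\alpha:V\to\bbz_p$ with $\alpha(Q_n)\not\equiv0\pmod{p^m}$. In variables $t_\ell$ indexed by $\ell\mid n$, define
\[
\Theta=\sum_{s\in S}\ \sum_{(i_\ell),\ 0\leq i_\ell\leq\ell}\alpha\Big(s\prod_{\ell\mid n}\sigma_\ell^{i_\ell}P_n\Big)\prod_{\ell\mid n}t_\ell^{i_\ell}.
\]
With $\partial=\prod_{\ell\mid n}\partial/\partial t_\ell$ and $\mathbf 1=(1,\ldots,1)$, we have $(\partial\Theta)(\mathbf 1)=\alpha(Q_n)$.

For $c\mid n$, let $\Theta_c$ be obtained from $\Theta$ by setting $t_\ell=1$ for all $\ell\mid c$. By Lemma~\ref{norm_relation},
\[\Tr_{H_n/H_{n/c}}P_n=\Big(\prod_{\ell\mid c}a_\ell\Big)P_{n/c}\in p^{m\nu(c)}V,\]
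so the coefficients of $\Theta_c$ are divisible by $p^{m\nu(c)}$. Put $\Psi(t)=1+t+\cdots+t^{p^m-1}$ and
\[
\Theta^*=\sum_{c\mid n}(-1)^{\nu(c)}\,\frac{\Theta_c}{p^{m\nu(c)}}\prod_{\ell\mid c}\Psi(t_\ell).
\]
This polynomial has coefficients in $\bbz_p$. On setting $t_\ell=1$, the terms indexed by $c$ and $c\ell$ cancel, because $\Psi(1)=p^m$. Therefore
\[\Theta^*=\Xi\cdot\prod_{\ell\mid n}(t_\ell-1)\]
for a polynomial $\Xi$ over $\bbz_p$. Since $\Psi'(1)=p^m(p^m-1)/2$ is divisible by $p^m$, we obtain
\begin{equation}\label{constant_term}
\Xi(\mathbf 1)=(\partial\Theta^*)(\mathbf 1)\equiv\alpha(Q_n)\not\equiv0\pmod{p^m}.
\end{equation}

\emph{Step 3: the choice of $\chi$.} Let $\xi(t)\in\bbz_p[t]$ be obtained from $\Xi$ by the substitution $t_\ell=t^{e_\ell}$. If $\xi$ vanished at every root of the monic separable polynomial $\Psi$, then $\Psi$ would divide $\xi$ in $\bbz_p[t]$. This would give $p^m\mid\xi(1)$, contrary to \eqref{constant_term}. So $\xi(\zeta)\neq0$ for some $p^m$-th root of unity $\zeta\neq1$.

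Each $\zeta^{e_\ell}$ is different from $1$ and is a root of $\Psi$. Thus the character $\chi=\zeta^u$ satisfies
\[
\sum_\gamma\chi(\gamma)\alpha(\gamma P_n)=\Theta\big((\zeta^{e_\ell})_\ell\big)=\Theta^*\big((\zeta^{e_\ell})_\ell\big)=\xi(\zeta)\prod_{\ell\mid n}(\zeta^{e_\ell}-1)\neq0.
\]
It is trivial on $G_0$, and it is non-trivial because $n>1$.
\end{proof}

Fix $n$ and $\chi$ as in Proposition~\ref{seed}. The second kind of primes must be small. We use the following theorem of Linnik type, due to Weiss \cite{We83} and made explicit in \cite[Theorem~1.1]{TZ17}. Let $M/\bbq$ be finite and Galois, let $F\subseteq M$ be a subfield with $M/F$ abelian, and let $\mathcal Q$ bound the norms of the conductors of the characters of $\Gal(M/F)$. Then every element of $\Gal(M/F)$ is a Frobenius element in $\Gal(M/\bbq)$ of an unramified rational prime $\ell\ll_F\mathcal Q^{c_0}$, where $c_0$ is an absolute constant.

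\begin{lemma}\label{small_primes}
Let $q>Nn|d_K|$ be a prime large enough for Lemma~\ref{galois_image}, and let $r\geq0$. There is a constant $C_1$ such that for every $k\geq1$, at least $r+1$ primes $\ell\leq q^{C_1k}$ have the following properties:
\begin{enumerate}[\normalfont (i)]
\item $\ell\equiv1\pmod{q^k}$,
\item $\ell$ splits completely in $H_n$, and
\item $a_\ell\equiv-2\pmod{q\cO}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{galois_image}, some $\rho\in G_{H_n}$ acts on $T_qA$ as $-1$. By the Weil pairing, $\rho$ fixes $\mu_{q^\infty}$. Let $F$ be the fixed field of $\rho$ in $H_n(A[q])$. The field $H_n(A[q],\mu_{q^k})$ is Galois over $\bbq$, and it is the compositum of $F(\mu_{q^k})$ with a fixed quadratic extension of $F$. So it is abelian over $F$, and its conductor divides $q^k$ times a fixed modulus.

By the theorem just quoted, $\rho$ is a Frobenius element in this field of a prime $\ell\leq q^{bk}$, where the integer $b\geq2$ is independent of $k$. This prime satisfies (i) and (ii). It exceeds $q$, so it does not divide $N$, and (iii) holds as well. Applying this to $k,bk,\ldots,b^rk$ gives primes $\ell_0,\ldots,\ell_r$ satisfying (i)--(iii) and $q^{b^ik}<\ell_i\leq q^{b^{i+1}k}$. They are distinct, and we take $C_1=b^{r+1}$.
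\end{proof}

\section{Proof of Theorem~\ref{main_theorem}}\label{proof}

We keep the notation above, with $p$ chosen larger than $1/\varepsilon$. Let $K_0\subseteq H_n$ be the field cut out by $\chi$. It is fixed by $G_0$, and $\Gal(K_0/K)$ is cyclic of order $p^j>1$, with generator $\sigma$, say. Put
\[y=(\sigma^{p^{j-1}}-1)\Tr_{H_n/K_0}P_n\in A(K_0).\]
Since $\chi(\sigma^{p^{j-1}})\neq1$, Proposition~\ref{seed} shows that $y$ has infinite order.

The point $y$ is killed by $\Phi_{p^j}(\sigma)$, where $\Phi_{p^j}$ is the cyclotomic polynomial. Let $\mathcal R=\cO[t]/(\Phi_{p^j}(t))$, with $t$ acting as $\sigma$. This ring is a domain, because $\Phi_{p^j}(t+1)$ is Eisenstein at $\fp$. Its non-zero ideals have finite index, so the map $\mathcal R\to A(K_0)$, $a\mapsto ay$, is injective. The cokernel is finitely generated. Hence we may fix a prime $q\nmid2ph_K$, large enough for Lemma~\ref{small_primes}, such that $A(K_0)[q]=0$ and
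\begin{equation}\label{mod_q}
\mathcal R/q\mathcal R\to A(K_0)/qA(K_0),\quad a\mapsto ay,\qquad\text{is injective.}
\end{equation}
As $G_0$ is small, its maximal abelian pro-$q$ quotient is topologically generated by a finite number $r$ of elements.

Let $k\geq1$, and let $c$ be the product of $r+1$ primes given by Lemma~\ref{small_primes}. These primes exceed $q$, so $c$ is prime to $Nnd_K$. Since $q\nmid h_K$, Lemma~\ref{ring_class} gives a surjection
\[\Gal(H_c/K)\to(\bbz/q^k\bbz)^{r+1}.\]
The image of $G_0$ is generated by $r$ elements. By the theory of elementary divisors, it lies in the kernel of a surjection $(\bbz/q^k\bbz)^{r+1}\to\bbz/q^k\bbz$. Thus $H_c$ contains a cyclic extension $K_k/K$ of degree $q^k$ which is fixed by $G_0$.

Put $M=K_0K_k\subseteq H_{nc}$ and $d=[M:K]=p^jq^k$. The field $M$ is fixed by $G_0$ and is dihedral over $\bbq$. We write
\[\Gal(M/K)=\langle\sigma\rangle\times\Gamma,\qquad\Gamma=\Gal(M/K_0),\]
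and consider the point
\[z=(\sigma^{p^{j-1}}-1)\Tr_{H_{nc}/M}P_{nc}\in A(M).\]
It is also killed by $\Phi_{p^j}(\sigma)$. The primes dividing $c$ split completely in $H_n$, so Lemma~\ref{norm_relation} gives
\[\Tr_{M/K_0}z=\prod_{\ell\mid c}(a_\ell-2)\cdot y\equiv(-4)^{r+1}y\pmod{qA(K_0)}.\]
By \eqref{mod_q}, Lemma~\ref{freeness} applies to the points $az$, with $a$ running over a $\bbz$-basis of $\mathcal R$. It shows that $\mathcal R[\Gamma]$ embeds in $A(M)$ as a $\Gal(M/K)$-module.

Let $\mathcal X$ be the set of complex characters $\psi$ of $\Gal(M/K)$ for which $\psi(\sigma)$ has order $p^j$, and let $V_\psi$ be the $\psi$-eigenspace of $A(M)\otimes\bbc$. We have proved that
\begin{equation}\label{eigenspaces}
\dim V_\psi\geq g\quad\text{for all }\psi\in\mathcal X,\qquad\text{where }|\mathcal X|=\Big(1-\frac1p\Big)d.
\end{equation}
Put $L_k=M\cap\Qbar^G$. We claim that $[L_k:\bbq]\in\{d,2d\}$ and
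\begin{equation}\label{rank_bound}
\rank A(L_k)\geq\frac g2\Big(1-\frac1p\Big)[L_k:\bbq].
\end{equation}

\subsection{When $G$ fixes $K$}
Here $G=G_0$, so $L_k=M$ has degree $2d$. Summing \eqref{eigenspaces} over $\mathcal X$ gives \eqref{rank_bound}.

\subsection{When $G$ does not fix $K$}
Here the image of $G$ in $\Gal(M/\bbq)$ is generated by an involution $\iota$ which does not fix $K$, and $L_k=M^\iota$ has degree $d$. By Lemma~\ref{ring_class}, $\iota$ interchanges $V_\psi$ and $V_{\psi^{-1}}$. Each $\psi\in\mathcal X$ is non-trivial and of odd order, so $\psi\neq\psi^{-1}$. Hence the $\iota$-fixed part of $V_\psi\oplus V_{\psi^{-1}}$ has dimension $\dim V_\psi\geq g$. There are $|\mathcal X|/2$ such pairs, and \eqref{rank_bound} follows.

\subsection{The discriminant}
Every character of $\Gal(M/K)$ has conductor dividing $nc\cO_K$. The conductor-discriminant formula gives
\[|d_{L_k}|\leq|d_M|\leq|d_K|^d(nc)^{2d}.\]
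Now $c\leq q^{C_1(r+1)k}$, and none of $K$, $n$, $p^j$, $q$, $r$, $C_1$ depends on $k$. Therefore
\begin{equation}\label{disc_bound}
\log|d_{L_k}|\leq C_2\,kq^k
\end{equation}
with $C_2$ independent of $k$. Given $x\geq2$, take $L=L_k$ for the least $k\geq1$ with $q^k\geq x$. Then $x\leq[L:\bbq]\leq2p^jqx$, and \eqref{rank_bound} and \eqref{disc_bound} are the required estimates. This proves Theorem~\ref{main_theorem}, together with its analogue for $A$.\qed

\section{Proof of Theorem~\ref{sharp_theorem}}\label{proof_sharp}

\subsection{The lower bound}
For large $X$, let $k$ be the largest integer with $C_2kq^k\leq\log X$. Then $k\ll\log\log X$, and maximality gives $q^k\gg\log X/\log\log X$. By \eqref{disc_bound} and \eqref{rank_bound}, we have $|d_{L_k}|\leq X$ and $\rank A(L_k)\gg q^k$.

\subsection{The unconditional upper bound}
The upper bounds use standard methods and do not involve $G$. Let $L$ be any number field with $|d_L|\leq X$. By Minkowski's bound, $[L:\bbq]\ll\log X$.

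Put $F=\bbq(A[2])$ and $L'=LF$. Since $|d_{L'}|\leq|d_L|^{[F:\bbq]}|d_F|^{[L:\bbq]}$, both $[L':\bbq]$ and $\log|d_{L'}|$ are $O(\log X)$. Let $h$ be the class number of $L'$, and let $\Sigma$ be the set of its places above $2N\infty$. Descent by multiplication by $2$ gives
\[\rank A(L)\leq\rank A(L')\leq2g\,(|\Sigma|+\log_2h).\]
Here $|\Sigma|\ll[L':\bbq]$. Every ideal class contains an integral ideal of norm at most $|d_{L'}|^{1/2}$, so
\[h\leq|d_{L'}|\,\zeta_{L'}(2)\leq|d_{L'}|\,\zeta(2)^{[L':\bbq]}.\]
Thus $\rank A(L)\ll\log X$, which completes the proof of (a).

\subsection{The conditional upper bound}
Assume the hypotheses of (b) for $A$. Following Mestre \cite{Me86}, we use Weil's explicit formula with the test function $w(x)=\max(0,1-|x|/T)$, where $T\geq1$. Its Fourier transform is non-negative and takes the value $T$ at $0$. Each gamma factor contributes $O(1)$, uniformly in $T$. Put
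\[Y=\sum_{v}\sum_{i\geq1}\frac{\log\mathrm Nv}{(\mathrm Nv)^{i/2}}\,w(i\log\mathrm Nv),\]
where $v$ runs over the finite places of $L$.

For $\zeta_L(s)$, the sum over the zeros is non-negative and the poles contribute $O(e^{T/2})$. Hence
\[2Y\leq\log|d_L|+O\big([L:\bbq]+e^{T/2}\big).\]
The conductor of $L(A/L,s)$ is $|d_L|^{2g}$ times the norm of the conductor of $A/L$, and the latter ideal divides the conductor of $A/\bbq$. At each place there are at most $2g$ normalized Frobenius eigenvalues, all of absolute value at most $1$. Keeping only the central zero, we obtain
\[T\cdot\mathrm{ord}_{s=1}L(A/L,s)\leq2g\log|d_L|+O([L:\bbq])+4gY.\]
The two inequalities give $T\cdot\rank A(L)\ll\log X+e^{T/2}$, and the choice $T=2\log\log X$ proves (b). This completes the proofs of Theorems~\ref{sharp_theorem} and~\ref{modular_theorem}.\qed

\end{document}
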